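# Dynamic Resource Allocation: Exact Regret Asymptotics and an Asymptotically Optimal Threshold Policy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the multisecretary problem when the value distribution has a gap and its density vanishes at the gap like the $\beta$-th power of the distance. With $\gamma=1/(1+\beta)$, the optimal regret at the worst budget is known to have order $T^{(1-\gamma)/2}(\log T)^{(1+\gamma)/2}$. We determine it up to a factor $1+o(1)$ for every $\beta>0$. First, for general allocation problems with any number of resources, we identify the limit of the normalized optimal regret under a local condition on the fluid value function. The limit is the value of a deterministic planning problem when the dual price is not unique, and of a Gaussian one when it is. Second, for the multisecretary problem we obtain closed formulas for all budgets $B$ with $B/T$ bounded away from $0$ and $1$. Third, we give one explicit threshold policy that is asymptotically optimal at all these budgets. The policies CwG and RAMS of Besbes, Kanoria and Kumar are not: each loses a factor of at least $2^{(1+\gamma)/2}$.

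## 1. Introduction

In dynamic resource allocation, a decision maker spends fixed budgets on requests that arrive one at a time. Network revenue management, order fulfillment and the multisecretary problem all have this form. A policy is judged by its *regret*, the expected reward it loses against an allocation made in hindsight.

Besbes, Kanoria and Kumar (2022), henceforth BKK, showed that multisecretary regret depends on how mass accumulates near gaps in the value distribution. For accumulation exponent $\beta>0$ and $\gamma=1/(1+\beta)$, they proved a lower bound of order $T^{(1-\gamma)/2}$. Their policy, Conservativeness with respect to Gaps (CwG), has regret $O(T^{(1-\gamma)/2}(\log T)^{(1+\gamma)/2})$. Zhang (2026a) proved that this upper bound is tight, using budgets displaced from the critical one by a multiple of $\sqrt{T\log T}$.

Orders of growth do not distinguish between policies whose regrets differ tenfold, and the worst budget says little about the others. We therefore ask: *(i) What is the leading term of the optimal regret, with one resource or several? (ii) How does it depend on the budget? (iii) Does a simple policy attain it?* Our contributions answer these questions in turn.

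*(i) Exact limits.* For any number of resources, we compute the limit of the normalized optimal regret near a budget ratio at which the fluid value has a two-term expansion (Theorems 1 and 2). A departure from the fluid allocation turns out to be worthwhile only when hindsight endorses it with probability about $1-T^{-\gamma/2}$.

*(ii) Dependence on the budget.* For the multisecretary problem with a gap, we give closed formulas in three regimes, which together cover all budget ratios bounded away from $0$ and $1$ (Theorem 3). For BKK's bimodal distribution with $\beta=1$,
$$\max_B\ \mathrm{Regret}(B,T)\sim \frac{T^{1/4}(\log T)^{3/4}}{18\sqrt3}.$$
At the critical budget $B=T/2$, the order is only $T^{1/4}(\log T)^{1/2}$.

*(iii) An optimal algorithm.* We introduce *Shrinkage towards Gaps* (StG), an explicit correction of the certainty equivalent threshold. Its regret is $1+o(1)$ times the optimum, uniformly over these budgets (Theorem 4). We also compute the factor lost by CwG, which is about $13.5$ in the example above. Finally, we bound from below the factor lost by BKK's simulation policy RAMS (Theorem 5).

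### 1.1. Related Literature

Regret is bounded when there are finitely many types (Arlotto and Gurvich 2019, Bumpensanti and Wang 2020, Vera and Banerjee 2021). It is logarithmic for densities bounded above and below on an interval (Lueker 1998, Bray 2025). With gaps and $\beta=0$, it has order $\log^2T$ (BKK, Jiang et al. 2025, Zhang 2026a).

For $\beta>0$, the closest works are BKK and Zhang (2026a). With several resources, Chen and Wang (2025) extend the BKK upper bound to classes without gaps. Zhang (2026b) allows random sizes and degenerate duals, with upper and lower bounds that differ by logarithmic factors. None of these results identifies a leading constant for $\beta>0$.

Our upper bounds use the compensated coupling of Vera and Banerjee (2021). Our lower bounds reveal blocks of requests in advance, an information relaxation in the sense of Brown et al. (2010). The rounding in Lemma 3 adapts CwG and the boundary attraction of Jiang et al. (2025). Lemma 2 splits an empirical convex objective into a linear part and nonnegative remainders, a device also used by Carmon et al. (2024).

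**Organization of the paper.** Section 2 sets up the model. Section 3 states the limits, Section 4 treats policies, and Section 5 concludes. Proofs are in the appendix.

## 2. Model

There are $d$ resources with budget $B\in\mathbb R^d_+$, and $T$ independent requests with types drawn from a known distribution $F$. On seeing a type $\theta$, the decision maker picks an action $a$ from a finite set, earns $r(\theta,a)\in[0,1]$ and consumes $c(\theta,a)\in[0,1]^d$. A null action earns and consumes nothing. Total consumption may not exceed $B$. Each type carries an independent uniform variable for randomization.

$\mathrm{Regret}(B,T;\pi)$ is the expected hindsight optimum minus the expected reward of the online policy $\pi$. Its infimum over $\pi$ is $\mathrm{Regret}(B,T)$.

**Assumption 1 (Bounded prices).** There is an $L$ such that $r(\theta,a)\le Lc_j(\theta,a)$ whenever $c_j(\theta,a)>0$.

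We assume this throughout. It holds whenever nonzero consumptions are bounded below, as in online matching and in network revenue management with finitely many consumption vectors.

Let $\Lambda=[0,L]^d$, $h(\theta,\lambda)=\max_a\{r(\theta,a)-\lambda\cdot c(\theta,a)\}$ and $g(\lambda)=\mathbb Eh(\theta,\lambda)$. A *rule* $A$ maps types to actions. It has mean reward $\bar r_A$ and mean consumption $\bar c_A$, and these pairs form a compact convex set. The *fluid value* at $z\in\mathbb R^d$ is
$$f(z)=\min_{\lambda\in\Lambda}\{\lambda\cdot z+g(\lambda)\}=\max_A\{\bar r_A-L|(\bar c_A-z)^+|_1\},\tag{1}$$
where the two forms agree by the minimax theorem. Let $A_z$ be a maximizing rule.

*Multisecretary problem.* Here $d=1$ and $B$ is an integer. Accepting a candidate of value $\theta\in[0,1]$ earns $\theta$ and uses one unit.

## 3. Exact Limits on Achievable Performance

### 3.1. A Class of Instances

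Fix a budget ratio $x\in(0,\infty)^d$ and $\beta>0$, and put $\gamma=1/(1+\beta)$. Let $P$ be the set of minimizers in (1) at $z=x$, and define
$$p(y)=\min_{\lambda\in P}\lambda\cdot y,\qquad \chi(y)=f(x)+p(y)-f(x+y)\ge0 .$$
Thus $p$ records the kinks of $f$ at $x$, and $\chi$ the remaining curvature. Let $\Sigma$ be the covariance of the consumption under $A_x$.

**Definition 1 ($\beta$-regular ratio).** The ratio $x$ is *$\beta$-regular* if $\Sigma$ is nonsingular, $P$ is a polytope, and there is a Lipschitz function $\psi\ge0$, positively homogeneous of degree one, such that $\varphi=\psi^{1+\gamma}$ satisfies
$$\chi(y)\le\varphi(y)+o(|y|^{1+\gamma})\ \text{ as }y\to0,\qquad \varphi(y)\le(1+o(1))\chi(y)\ \text{ as }\chi(y)\to0.\tag{2}$$

If $\varphi$ is positive away from the origin, (2) just says that $\chi\sim\varphi$ at $0$. The general form also allows flat directions.

**Proposition 1 (Network revenue management).** *Suppose that requests are accepted or rejected, and fall into finitely many classes with fixed consumption vectors. Let $Q_j(s)$ be the marginal reward in class $j$ when its best requests, of total probability $s$, are accepted. Let $(q_j)$ be optimal acceptance levels at $x$. Suppose that $\Sigma$ is nonsingular and that, for each $j$ and each feasible sign,*
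$$u^{-\gamma}\,|Q_j(q_j\pm u)-Q_j(q_j\pm0)|$$
*has a finite limit as $u\downarrow0$. Then $x$ is $\beta$-regular.*

The limits may be zero, so atoms and smoother classes are allowed. Neither the primal nor the dual solution needs to be unique.

### 3.2. The Limiting Regret

Write $\varphi_s(y)=s\varphi(y/s)$ and $\|z\|=(z^\top\Sigma^{-1}z)^{1/2}$, and let $Z\sim N(0,\Sigma)$. The *cells* are the cones $\{y:\lambda\cdot y=p(y)\}$, one for each vertex $\lambda$ of $P$.

**Definition 2 (Plans).** A step $v$ is *safe* at $(X,s)$ if it lies in every cell that meets the open ellipsoid $\{X+z:\|z\|<\sqrt s\}$. A *plan* of mesh $\delta$ is a sequence $v_1,\dots,v_n$, with partial sums $X_k$, in which each $v_k$ is safe at $(X_{k-1},(k-1)\delta)$. Its *total* is $X_n$ and its *cost* is $\sum_k\varphi_\delta(v_k)$.

Time is counted backwards: $v_k$ is the surplus spent when $k$ blocks remain. Let $J_n(y)$ be the infimum of the costs of $n$-step plans with mesh $1/n$ and total $y$. Put
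$$a_T=\sqrt{\gamma T\log T},\qquad R_T=a_T^{1+\gamma}T^{-\gamma}=T^{\frac{1-\gamma}2}(\gamma\log T)^{\frac{1+\gamma}2}.$$

**Theorem 1 (Exact regret).** *Let $x$ be $\beta$-regular. The limits*
$$J(y)=\lim_{n\to\infty}J_n(y),\qquad J_\infty(y)=\lim_{\tau\to\infty}\tau^{(1-\gamma)/2}J(y/\sqrt\tau)$$
*exist and are finite. The following hold as $T\to\infty$.*

*(a) If $(B-Tx)/a_T\to y$, then $\mathrm{Regret}(B,T)/R_T\to J(y)-\varphi(y)$.*

*(b) If $\alpha=o(a_T)$, $(B-Tx)/\alpha\to y$ and $\sqrt T/\alpha\to s\in[0,\infty)$, then*
$$\frac{\mathrm{Regret}(B,T)}{\alpha^{1-\gamma}(\gamma\log T)^\gamma}\to\mathbb EJ_\infty(y+sZ).$$

*Discussion of Theorem 1.* Spending a surplus evenly over time saves an amount of order $R_T=a_TT^{-\gamma/2+o(1)}$. Spending it in the wrong cell loses an amount of order $a_T$. A step should therefore be taken only if it is wrong with probability below about $T^{-\gamma/2}$. This is the probability that future noise leaves the ellipsoid in Definition 2.

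Suppose $P$ is not a point and $\varphi>0$ away from $0$. Then $\mathbb EJ_\infty(Z)>0$, so under the standard scaling $B=Tx$ the regret has exact order $T^{(1-\gamma)/2}(\log T)^\gamma$. If $P$ is a point, both limits vanish, and the next theorem gives the leading term.

Let $Z_1,\dots,Z_n$ be independent $N(0,\Sigma/n)$ vectors. Let $V_n(y)$ be the infimum of $\mathbb E\sum_k\varphi_{1/n}(v_k)$ over functions $v_k$ of $(Z_k,\dots,Z_n)$ with $\sum_kv_k=y+\sum_kZ_k$.

**Theorem 2 (Unique dual price).** *Let $x$ be $\beta$-regular, with $P$ a point and $\varphi>0$ away from $0$. Then $V=\lim_nV_n$ exists. If $(B-Tx)/\sqrt T\to y$, then*
$$\mathrm{Regret}(B,T)/T^{(1-\gamma)/2}\to V(y)-\mathbb E\varphi(y+Z)\in(0,\infty).$$

### 3.3. Closed Forms for One Resource

For $w\ge1$ let $e=w-\sqrt{w^2-1}$, and define
$$j(w)=\begin{cases}\dfrac{2^{-\gamma}w^{1-\gamma}}{1-\gamma},&0\le w\le1,\\[2mm] \dfrac{2^{-\gamma}e^{1-\gamma}}{1-\gamma}+\dfrac{1-e^2}{(2e)^{1+\gamma}},&w\ge1,\end{cases}\qquad \Phi(w)=j(w)-w^{1+\gamma}.$$

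**Proposition 2.** *Let $d=1$ and $\Sigma=\sigma^2$, and suppose $P$ is not a point. Write $\varphi(y)=\kappa(y)|y|^{1+\gamma}$, where $\kappa(y)=\kappa_\pm$ according to the sign of $y$. Then*
$$J(y)=\kappa(y)\sigma^{1+\gamma}j(|y|/\sigma),\qquad J_\infty(y)=\kappa(y)\frac{(\sigma^2/2)^\gamma}{1-\gamma}|y|^{1-\gamma}.$$

For instance, take the knapsack problem with independent $U[1,2]$ rewards and sizes (Zhang 2026b, Example 1), rescaled to fit our model. At the critical capacity it has $\gamma=1/2$, $\kappa_+=0$ and $\kappa_->0$. Its regret there has exact order $T^{1/4}(\log T)^{1/2}$.

**Assumption 2 (Multisecretary problem with a gap).** For some $0<\mu_0<\mu_1<1$, $F$ has a density $F'$ that vanishes on $(\mu_0,\mu_1)$ and is continuous and positive on $[0,\mu_0)\cup(\mu_1,1]$. As $s\downarrow0$, $F'(\mu_0-s)\sim c_+s^\beta$ and $F'(\mu_1+s)\sim c_-s^\beta$, with $c_\pm>0$.

Let $q$ be the mass above the gap, and let $Q(s)=F^{-1}(1-s)$. Then $x=q$ is $\beta$-regular, with
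$$P=[\mu_0,\mu_1],\qquad\sigma^2=q(1-q),\qquad \kappa_\pm=\frac{((1+\beta)/c_\pm)^\gamma}{1+\gamma}.$$

**Theorem 3 (Three budget regimes).** *Under Assumption 2, let $B/T$ stay bounded away from $0$ and $1$. Put $X=B-qT$.*

*(i) If $X/a_T\to0$, then, with $Y\sim N(X,\sigma^2T)$,*
$$\mathrm{Regret}(B,T)\sim\frac{(\tfrac12\gamma\sigma^2\log T)^\gamma}{1-\gamma}\,\mathbb E\big[\kappa(Y)|Y|^{1-\gamma}\big].$$

*(ii) If $X/(\sigma a_T)\to\pm w$ with $0<w<\infty$, then $\mathrm{Regret}(B,T)\sim\kappa_\pm\sigma^{1+\gamma}\Phi(w)R_T$.*

*(iii) If $|X|/a_T\to\infty$, then*
$$\mathrm{Regret}(B,T)\sim\frac{(B/T)(1-B/T)}{2F'(Q(B/T))}\Big(\log\frac{X^2}T+\frac1\beta\log\frac T{|X|}\Big).$$

*Moreover, over all budgets,*
$$\max_B\mathrm{Regret}(B,T)\sim\max(\kappa_+,\kappa_-)\,\sigma^{1+\gamma}\frac{\gamma}{1-\gamma^2}\Big(\frac2{(1+\gamma)^{1/\gamma}}\Big)^{\frac{1-\gamma}2}R_T.\tag{3}$$

*Discussion of Theorem 3.* The width of the gap does not enter any leading term. BKK's bimodal distribution with $\beta=1$ has $q=1/2$ and $c_\pm=16$, which gives the constant in the introduction.

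## 4. Algorithmic Design for Asymptotically Optimal Performance

### 4.1. Shrinkage towards Gaps

We work under Assumption 2. With $t$ candidates and $b$ units left, put
$$\Delta_t=\frac bt-q,\qquad\rho_t=\sigma\sqrt{\frac{\gamma\log t}t}.$$
A threshold policy accepts the best fraction $q+u_t$ of values. The certainty equivalent policy takes $u_t=\Delta_t$.

**Algorithm 1 (StG).** If $b=0$, reject. If $b\ge t$, accept. Otherwise accept when $\theta\ge Q(q+u_t)$, where
$$u_t=\begin{cases}0,&|\Delta_t|\le\rho_t,\\[1mm] \operatorname{sign}(\Delta_t)\,\dfrac{|\Delta_t|+\sqrt{\Delta_t^2-\rho_t^2}}2,&|\Delta_t|>\rho_t.\end{cases}$$

To leading order, StG steers the surplus along a tangent to the curve $t\mapsto t\rho_t$. It then follows that curve, at half the certainty equivalent rate.

**Theorem 4 (Optimality of StG).** *For every $\epsilon>0$, uniformly over $\epsilon T\le B\le(1-\epsilon)T$,*
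$$\mathrm{Regret}(B,T;\mathrm{StG})=(1+o(1))\,\mathrm{Regret}(B,T).$$
*StG also attains (3).*

### 4.2. Comparison with CwG and RAMS

Let $\mathrm{CwG}_r$ take $u_t=\Delta_t\mathbf 1\{|\Delta_t|>r\rho_t\}$. Apart from a bounded number of final periods, BKK's policy is the case $r^2=2/(\gamma\sigma^2)$. RAMS with exact expectations accepts when $\theta$ exceeds the expected $b$-th largest future value.

**Theorem 5.** *For every $r\ge1$,*
$$\lim_{T\to\infty}\frac{\max_B\mathrm{Regret}(B,T;\mathrm{CwG}_r)}{\max_B\mathrm{Regret}(B,T)}=(2r^2)^{\frac{1+\gamma}2}.$$
*For RAMS with exact expectations,*
$$\liminf_{T\to\infty}\frac{\max_B\mathrm{Regret}(B,T;\mathrm{RAMS})}{\max_B\mathrm{Regret}(B,T)}\ge2^{\frac{1+\gamma}2}.$$

*Discussion of Theorem 5.* Even with the right radius, CwG follows the curve by alternating between the full rate and zero. This is wasteful because the cost is convex. RAMS finds the right radius without tuning, but it does no better asymptotically.

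## 5. Conclusion

We have found the leading term of the optimal regret for every $\beta>0$, and a threshold policy that attains it in the multisecretary problem. We give no convergence rates. The scales involved differ only by powers of $\log T$, so the limits need not predict how policies rank at moderate horizons. With several resources, our results cover budgets within $O(a_T)$ of $Tx$ for a $\beta$-regular ratio $x$. We do not treat the maximum over all budget vectors, or dual sets that are not polytopes.

# Appendix

Appendix A collects helper lemmas. Appendices B and C prove Theorems 1 and 2, Appendix D proves the propositions, and Appendix E proves Theorems 3–5. Constants $C$ may depend on the instance. We omit integer rounding of block lengths.

## A. Preliminaries and Helper Lemmas

We use two standard results.

* *Hoffman's bound* (Hoffman 1952). The distance from a point to a nonempty polyhedron is at most a constant times the largest constraint violation. The constant depends only on the constraint matrix.
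* *Moderate deviations* (Dembo and Zeitouni 1998, Theorem 3.7.1). Let $\xi$ be a sum of $t$ i.i.d. bounded centered vectors with covariance $\Sigma$, and let $\sqrt t\ll\alpha\ll t$. For open $O$, $\liminf(t/\alpha^2)\log\mathbb P(\xi/\alpha\in O)\ge-\inf_O\|z\|^2/2$. For closed sets, the reverse inequality holds for the $\limsup$.

Write
$$\chi_t(Y)=t\chi(Y/t),\qquad D(v,w)=p(v+w)-p(v)-p(w)\ge0.$$
Note that $D(v,w)=0$ exactly when $v$ and $w$ share a cell, and that $D(v,w)\le C|v|$. By (2), $|\chi-\varphi|=o(|y|^{1+\gamma})$ at $0$. Since $\chi$ is Lipschitz, $\chi(y)\le C|y|^{1+\gamma}$ everywhere.

### A.1. Facts about plans

**(F1)** On each cell $\chi$ is convex, and hence so is $\varphi$. All steps of a plan lie in one cell: a cell containing $X_{k-1}$, for $k\ge2$, contains $v_k$ and therefore $X_k$.

**(F2)** Let $\Pi$ be the orthogonal projection onto the span of $P-P$. Its kernel $N$ is the intersection of all cells. Safety and $D$ depend only on projections. For $\bar\lambda$ in the relative interior of $P$, the quantity $\bar\lambda\cdot v-p(v)$ is comparable to $|\Pi v|$. So any vectors $v_k$ with sum $Y$ satisfy
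$$\sum_k|\Pi v_k|\le C\Big(|Y|+p(Y)-\sum_kp(v_k)\Big).$$

**(F3)** In a plan with total $y$, (F1) and (F2) give $|\Pi X_k|\le C|y|$. Once $(k-1)\delta>C'|y|^2$, the ellipsoid around $X_{k-1}$ therefore meets $N$, and $v_k\in N$.

### A.2. A relaxed problem

For $b\in\mathbb R^d$ and a list $S$ of requests, let
$$H(b;S)=\min_{\lambda\in\Lambda}\Big\{\lambda\cdot b+\sum_{\theta\in S}h(\theta,\lambda)\Big\}.$$
In the *relaxed problem*, budgets may be overdrawn at a final penalty of $L$ per unit. Let $\mathrm{Reg}(b,t)$ be $\mathbb EH(b;\theta_1,\dots,\theta_t)$ minus the optimal relaxed online value. Null actions show that $\mathrm{Reg}(b,t)\le t$.

**Lemma 1.** *For $B\ge0$, $|\mathrm{Regret}(B,T)-\mathrm{Reg}(B,T)|\le d$.*

*Proof.* When $\lambda_j\ge L$, no action using resource $j$ has positive net reward. So by duality, $H(B;S)$ is the value of the hindsight linear program. A basic solution splits at most $d$ requests, so $H$ exceeds the hindsight optimum by between $0$ and $d$.

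The relaxed online value also exceeds the true one by between $0$ and $d$. Indeed, simulate a relaxed policy, and drop each action that uses a resource and leaves it overdrawn. For each resource, the first dropped action is worth at most $1$. The later ones are covered by the penalty, by Assumption 1. ∎

For the rule $A=A_z$, define
$$r^z(\theta)=r(\theta,A(\theta))-L|(\bar c_A-z)^+|_1,\qquad c^z(\theta)=c(\theta,A(\theta))-\bar c_A+z.$$
These have means $f(z)$ and $z$. The relaxed value is nondecreasing and $L$-Lipschitz in each budget coordinate. So recording $(r^z,c^z)$ in place of the actual reward and consumption can only lower it.

Call $X=b-tx$ the *surplus*. To *spend $v$ over $m$ periods* is to use $A_z$ with $z=x+v/m$. This leaves the budget $b'=b-\sum_{i\le m}c^z(\theta_i)$, whose surplus is $X-v$ plus a sum of $m$ bounded centered terms. We have
$$\mathrm{Reg}(b,t)\le\mathbb E[\mathrm{comp}+\mathrm{Reg}(b',t-m)],\tag{4}$$
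where
$$\mathrm{comp}=H(b;\theta_1,\dots,\theta_t)-\sum_{i\le m}r^z(\theta_i)-H(b';\theta_{m+1},\dots,\theta_t).$$

### A.3. Reduction to the fluid value

From now on, for a time or a step, the superscript $\pm$ denotes multiplication by $1\pm1/\log T$.

**Lemma 2.** *Take $t\le T$ requests $S$, and let $Y=b-\sum_ic^x(\theta_i)$. The following hold simultaneously for all $b$, up to additive errors of expectation $O(\log^2T)$.*

*(a)* $\;p(Y)-\chi_{t^-}(Y)\le H(b;S)-\sum_ir^x(\theta_i)\le p(Y)-\chi_{t^+}(Y)$.

*(b) If a fixed $v$ is spent over the first $m$ periods, with $m^+<t^-$, then*
$$\mathrm{comp}\le D(v^+,Y-v^+)+\chi_{m^+}(v^+)+\chi_{t^--m^+}(Y-v^+)-\chi_{t^+}(Y).$$

*Proof.* Let $\ell^z(\theta,\lambda)=h(\theta,\lambda)-r^z(\theta)+\lambda\cdot c^z(\theta)$. Its mean is $\bar\ell^z(\lambda)=g(\lambda)+\lambda\cdot z-f(z)$. On $\Lambda$, it is the sum of a nonnegative deterministic function and a function with values in $[0,1+dL]$ that is uniformly Lipschitz in $\lambda$. Its variance is therefore at most $C\bar\ell^z(\lambda)$.

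Apply Bernstein's inequality on a $1/T$-net of $\Lambda$. For any fixed $z$ and $n\le T$, with probability at least $1-1/T$,
$$\Big|\sum_{i\le n}\ell^z(\theta_i,\lambda)-n\bar\ell^z(\lambda)\Big|\le C\sqrt{n\bar\ell^z(\lambda)\log T}+C\log T\le\frac{n\bar\ell^z(\lambda)}{\log T}+C\log^2T$$
for all $\lambda\in\Lambda$. The exceptional event contributes $O(1)$ in expectation.

Part (a) now follows from the identities
$$H(b;S)-\sum_ir^x(\theta_i)=\min_\lambda\Big\{\lambda\cdot Y+\sum_i\ell^x(\theta_i,\lambda)\Big\},\qquad \min_\lambda\{\lambda\cdot Y+s\bar\ell^x(\lambda)\}=p(Y)-\chi_s(Y).$$

For (b), the value after committing the first $m$ requests is obtained by subtracting $\sum_{i\le m}\ell^z(\theta_i,\lambda)$ inside the first minimum. Up to the error, that minimum is at least $\min_\lambda\{\lambda\cdot Y+t^-\bar\ell^x-m^+\bar\ell^z\}$. Substitute
$$m^+\bar\ell^z=m^+\bar\ell^x+\lambda\cdot v^+-p(v^+)+\chi_{m^+}(v^+),$$
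and subtract the result from the upper bound in (a). ∎

### A.4. A bound of the right order

**Lemma 3.** *For large $T$ and all $y$,*
$$\mathrm{Reg}(Tx+ya_T,T)\le C(1+|y|)^{1+\gamma}R_T.$$
*Uniformly for bounded $y$, it is at most $(C+C\psi(y)^\gamma+o(1))R_T$, where $C$ does not depend on the bound on $y$. If $P$ is a point, both statements also hold with $\sqrt T$ and $T^{(1-\gamma)/2}$ in place of $a_T$ and $R_T$.*

*Proof.* We first show that for every $X$ and $r>0$, some $\tilde X$ with $|\tilde X-X|\le Cr$ lies in every cell within distance $4(|\tilde X-X|+r)$ of $X$.

By Hoffman's bound, the cells within distance $s$ of $X$ have a common point within $C_0s$ of $X$, for some $C_0\ge1$. Put $r_0=r$ and $r_{i+1}=4(C_0r_i+r)$. For some $i$ bounded by the number of cells, the same cells lie within $r_i$ and within $r_{i+1}$. Take their common point nearest to $X$.

Let $w_0=ya_T/T$. We may assume $|w_0|\le1$, since $\mathrm{Reg}\le T$. With $t>\log^2T$ periods left and surplus $X$, take $r=C\sqrt{t\log T}$ and spend $v=\tilde X/2$ over $t/2$ periods. By Hoeffding's inequality, every noise sum involved is at most its $r$, outside an event that contributes $O(1)$. The last $\log^2T$ periods cost at most $\log^2T$.

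In Lemma 2(b), $Y-v^+$ is then a positive multiple of a point within $4(|\tilde X-X|+r)$ of $X$. So the term $D$ vanishes.

The ratio $X/t$ changes by $O(r/t)$ in each block. Hence the three arguments of $\chi$ lie within
$$\varrho_t=C\big(\sqrt{(\log T)/t}+|w_0|/\log T\big)$$
of $w_0$. The positive weights sum to $t^-\le t^+$, so the block costs at most $t$ times the oscillation of $\chi$ on this ball, plus $O(\log^2T)$. The first quantity is at most
$$Ct\varrho_t(\psi(w_0)+\varrho_t)^\gamma+2t\sup_{|w|\le|w_0|+\varrho_t}|\chi(w)-\varphi(w)|.$$
Sum over $t=T,T/2,\dots$. The series are geometric because $\gamma<1$, and both bounds follow.

If $P$ is a point, take $\tilde X=X$ and $w_0=y/\sqrt T$. Then $D\equiv0$, and $X/t$ is a martingale along the blocks. The same estimate holds with a random $\varrho_t$ of $L^2$ norm $O(t^{-1/2}+|w_0|/\log T)$. Since $1+\gamma<2$, we may take expectations and sum as before. ∎

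## B. Proof of Theorem 1

### B.1. Upper bound in (a)

We show that for every $\eta>0$ there is a $C_\eta$ such that, for all $y$ and all $n\ge C_\eta$,
$$\limsup_T\frac{\mathrm{Reg}(B,T)}{R_T}\le(1+\eta)J_n(y)+C_\eta n^{-\frac{1-\gamma}2}-\varphi(y).\tag{5}$$

Fix an $n$-step plan with mesh $1/n$ and total $y$, and an integer $2\le k_0\le n$. Put $\vartheta=1-1/k_0$, $s_k=\vartheta k/n$ and $\epsilon=s_{k_0}$. Then $s_k<(k-1)/n$ for $k>k_0$. Choose $\zeta>0$ such that $\sqrt{s_k}+3\zeta<\sqrt{(k-1)/n}$ for these $k$.

The policy spends $0$ until $s_nT$ periods remain. For $k=n,\dots,k_0+1$, it spends $a_Tv_k$ between remaining times $s_kT$ and $s_{k-1}T$. It then continues optimally. If the surplus $X$ at the start of block $k$ has $\|X/a_T-X_k\|>\zeta$, the policy switches to the optimal one at once.

Up to the switch, $X/a_T-X_k\to0$ in $L^2$. By Lemma 3, switching therefore contributes $o(R_T)$.

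Apply Lemma 2(b) to block $k$. Since $v_k$ is safe, the term $D$ vanishes unless the noise $Y-X$ has $\|Y-X\|\ge(\sqrt{s_k}+\zeta)a_T$. This noise is a sum of $s_kT$ terms. By moderate deviations, the event has probability at most $T^{-\gamma/2-c}$ for some $c>0$. As $D\le Ca_T$, its expectation is $o(R_T)$.

The expectation of the other terms, divided by $R_T$, tends to
$$\varphi_{\vartheta/n}(v_k)+\varphi_{s_{k-1}}(X_{k-1})-\varphi_{s_k}(X_k).$$
Together with the initial waiting block, these telescope to
$$\sum_{k>k_0}\varphi_{\vartheta/n}(v_k)+\varphi_\epsilon(X_{k_0})-\varphi(y).$$

By Lemma 3 and Young's inequality, the last $\epsilon T$ periods add at most
$$C\epsilon^{\frac{1-\gamma}2}\big(1+\psi(X_{k_0}/\sqrt\epsilon)^\gamma\big)\le\tfrac\eta2\varphi_\epsilon(X_{k_0})+C_\eta\epsilon^{\frac{1-\gamma}2}.$$
By (F1) and Jensen's inequality, $\varphi_\epsilon(X_{k_0})\le\sum_{k\le k_0}\varphi_{\vartheta/n}(v_k)$. Also $\varphi_{\vartheta/n}=\vartheta^{-\gamma}\varphi_{1/n}$. Taking $k_0$ large in terms of $\eta$ gives (5).

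### B.2. Extracting a plan from a policy

We treat both parts together, with $\alpha=a_T$ in (a). Put
$$t_*=\frac{\alpha^2}{\gamma\log T},\qquad R=\alpha^{1+\gamma}t_*^{-\gamma}=\alpha T^{-\gamma/2+o(1)}.$$
Fix $n$ and $\delta$, with $\delta=1/n$ in (a). Counting from the end, form $n$ blocks of $m=\lfloor\delta t_*\rfloor$ requests. Block $n+1$ holds all earlier requests.

Take a feasible policy. Let $b_k$ be its consumption in block $k$, with any unused budget added to $b_1$. Put
$$v_k=b_k-\sum_{i\in\text{block }k}c^x(\theta_i),\qquad Y=\sum_kv_k=B-\sum_{i\le T}c^x(\theta_i).$$
The reward in block $k$ is at most $H(b_k;\text{block }k)$. Lemma 2(a), applied to each block and to the whole horizon, gives
$$\mathrm{Regret}(B,T;\pi)\ge\mathbb E\sum_{k=2}^{n+1}D(v_k,v_1+\dots+v_{k-1})+\mathbb E\,\mathcal C-\mathbb E\chi_{T^-}(Y)-O(\log^2T),\tag{6}$$
where $\mathcal C=\sum_{k\le n}\chi_{m^+}(v_k)$. The quantity $\mathbb E\chi_{T^-}(Y)/R$ tends to $\varphi(y)$ in (a) and to $0$ in (b).

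Consider a sequence of policies with regret $O(R)$. The first two terms in (6) are then $O(R)$. By (F2), the variables $Y/\alpha$, $\Pi v_k/\alpha$ and $\mathcal C/R$ are tight. Pass to a subsequence on which they converge jointly in law. Call the first limit $\hat y$ and the last $\hat c$. Thus $\hat y=y$ in (a), and $\hat y$ has the law of $y+sZ$ in (b).

*The limiting steps are almost surely safe.* Fix $k\ge2$, and write $v_1+\dots+v_{k-1}=X+\xi$. Here $X$ is the surplus after block $k$, and $\xi$ is the noise of the last $(k-1)m$ requests. The noise is independent of $(v_k,X)$.

Suppose that some support point $(v,w)$ of the limit of $(\Pi v_k,\Pi X)/\alpha$ has $D(v,w+z)>0$ for a $z$ with $\|z\|^2<(k-1)\delta$. Continuity, independence and moderate deviations give
$$\mathbb ED(v_k,X+\xi)\ge\alpha\,T^{-\frac{\gamma\|z\|^2}{2(k-1)\delta}-o(1)}\gg R,$$
a contradiction. So $D(v,\cdot)$ vanishes on the open ellipsoid around $w$. A cell meeting this ellipsoid has an interior point in it, and that point lies in no other cell. Hence the cell contains $v$. Since $\xi/\alpha\to0$, the point $w$ is the limiting partial sum, and safety follows.

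*The cost is retained.* By Skorokhod's theorem, assume that the convergence is almost sure. Change each $v_k/\alpha$ by $o(1)$, so that its projection equals its limit and the total equals $\hat y$. The result is a plan of mesh $\delta$. In (a), its last step can be taken to be zero.

Since $\mathcal C=O(R)=o(m)$, the second condition in (2) applies to $v_k/m^+$ for $k\le n$. As $\psi$ is Lipschitz, the first $n$ steps of the plan cost at most $\hat c+o(1)$.

### B.3. Conclusion of (a)

We have $\hat c\ge J_n(y)$. By (6) and Fatou's lemma,
$$\liminf_T\mathrm{Regret}(B,T)/R_T\ge J_n(y)-\varphi(y)\quad\text{for every }n.$$
Together with (5) and Lemmas 1 and 3, this shows that $J_n(y)$ has a finite limit, and proves (a). The convergence holds along every sequence tending to $y$, so $J$ is continuous.

### B.4. Conclusion of (b)

Put $J(y,\tau)=\tau^{(1-\gamma)/2}J(y/\sqrt\tau)$. By scaling, it is the limit of the least costs of $n$-step plans with mesh $\tau/n$ and total $y$. Appending zero steps, and continuity, show that it is nonincreasing in $\tau$. So $J_\infty$ exists.

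Rescaling (5), after appending zero steps if necessary, shows that every plan of mesh $\delta$ and total $y$ satisfies
$$J_\infty(y)\le(1+\eta)\,\mathrm{cost}+C_\eta\delta^{(1-\gamma)/2}.\tag{7}$$

For the upper bound, spend $0$ until $t=\tau t_*$ periods remain. By Lemma 2(a), the expected compensation is at most
$$\mathbb E\chi_{t^-}(Y)+O(\log^2T)=\big(\mathbb E\varphi_\tau(\hat y)+o(1)\big)R.$$
The surplus divided by $\alpha$ converges in law to $\hat y$, with bounded second moments, and $\log t\sim\log T$. By (a) and Lemma 3, the remaining regret divided by $R$ tends to $\mathbb E[J(\hat y,\tau)-\varphi_\tau(\hat y)]$. Add the two terms and let $\tau\to\infty$.

For the lower bound, use the plans of B.2. On the event $n\delta>C'|\hat y|^2$, step $n+1$ lies in $N$ by (F3). Steps in $N$ are always safe, so this step can be split into many equal steps at arbitrarily small cost. By (7), on this event,
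$$(1+\eta)\hat c\ge J_\infty(\hat y)-C_\eta\delta^{(1-\gamma)/2}.$$
Apply Fatou's lemma in (6). Then let $n\to\infty$, $\delta\to0$ and $\eta\to0$, in that order. ∎

Finally, (F1), (F3) and Jensen's inequality give $J_\infty(y)\ge\inf_{w\in N}\varphi_{C|y|^2}(y-w)$ for $y\ne0$. This proves the positivity stated after Theorem 1.

## C. Proof of Theorem 2

Here $D\equiv0$, and $\varphi$ is convex and comparable to $|y|^{1+\gamma}$. Measure surpluses in units of $\sqrt T$ and costs in units of $T^{(1-\gamma)/2}$.

*Lower bound.* Use (6) with $n$ equal blocks. If the normalized regret is bounded, (2) shows that the normalized $v_k$ are tight. Take a joint limit with the normalized block noises $Z_k$.

In the limit, $\sum_kv_k=y+\sum_kZ_k$, and $(v_j,Z_j)_{j\ge k}$ is independent of $(Z_j)_{j<k}$. So $\mathbb E[v_k\mid Z_1,\dots,Z_n]$ depends only on $Z_k,\dots,Z_n$. By Fatou's lemma and Jensen's inequality, the lower limit of the normalized regret is at least $V_n(y)-\mathbb E\varphi(y+Z)$.

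*Stability of the noise.* Let $P=\{\lambda_0\}$. Any rule $A$ that maximizes $r-\lambda_0\cdot c$ pointwise has $\chi(\bar c_A-x)=0$, and hence $\bar c_A=x$. So for almost every type, all maximizing actions have the same consumption.

The rule $A_z$ maximizes $r-\lambda\cdot c$ for a dual optimum $\lambda$ at $z$, and $\lambda\to\lambda_0$ as $z\to x$. Since there are finitely many actions, $c^z\to c^x$ in $L^2$.

*Upper bound.* Take nearly optimal functions for $V_n(y)$. By approximation in $L^{1+\gamma}$, we may take $v_2,\dots,v_n$ bounded and continuous, with $v_1$ the residual.

Spend $0$ in block $n$. For $k>k_0$, spend $\sqrt T\,v_k$ in block $k-1$, evaluating $v_k$ at the normalized noises already observed. Continue optimally once a fraction $\epsilon=(k_0-1)/n$ of the horizon remains.

The noise of each rule used differs from that of $A_x$ by $o(\sqrt T)$ in $L^2$. By the central limit theorem, the bounds of Lemma 2(b) telescope in the limit to
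$$\mathbb E\Big[\sum_{k>k_0}\varphi_{1/n}(v_k)+\varphi_\epsilon(v_1+\dots+v_{k_0})\Big]-\mathbb E\varphi(y+Z).$$

The limiting surplus at remaining time $\epsilon$ differs from $v_1+\dots+v_{k_0}$ by an $N(0,\epsilon\Sigma)$ vector. By Lemma 3 and Young's inequality, the remaining periods add at most
$$\tfrac\eta2\,\mathbb E\varphi_\epsilon(v_1+\dots+v_{k_0})+C_\eta\epsilon^{(1-\gamma)/2}.$$
Applying Jensen's inequality as in B.1, the upper limit is at most
$$(1+\eta)V_n(y)+C_\eta n^{-(1-\gamma)/2}-\mathbb E\varphi(y+Z).$$
The two bounds show that $V_n$ converges, that $V\ge V_2$, and that the regret has the stated limit.

*Positivity.* For fixed $v$, the function $\varphi_{1/2}(v)+\varphi_{1/2}(Y-v)-\varphi(Y)$ is nonnegative, and it is positive for large $|Y|$. Given $Z_2$, its expectation at $Y=y+Z_1+Z_2$ attains a minimum over $v$, and this minimum is positive. Hence $V_2(y)>\mathbb E\varphi(y+Z)$. ∎

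## D. Proofs of the Propositions

*Proof of Proposition 1.* The fluid problem maximizes a separable concave function of the acceptance levels and the signed overdrafts, under linear equations. List the feasible upward and downward moves of these variables from the optimum as $u\ge0$. Then
$$f(x+y)-f(x)=\max\Big\{\omega\cdot u-\sum_i\chi^{(i)}(u_i):Mu=y,\ u\ge0\Big\}$$
for a fixed matrix $M$ and vector $\omega$. Each $\chi^{(i)}$ is nonnegative, convex and possibly infinite, with $\chi^{(i)}(u)=(\kappa_i+o(1))u^{1+\gamma}$ at $0$.

It follows that $p(y)=\max\{\omega\cdot u:Mu=y,\ u\ge0\}$, so $P$ is a polytope. Let $\psi(y)$ be the minimum of the seminorm $(\sum_i\kappa_i|u_i|^{1+\gamma})^{1/(1+\gamma)}$ over optimal solutions of this linear program. By Hoffman's bound, $\psi$ is Lipschitz.

The coordinates of a minimizer with $\kappa_i>0$ are $O(|y|)$. Holding them fixed, Hoffman's bound lets us choose the others $O(|y|)$ as well. Substituting this $u$ gives the first condition in (2).

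For the second, let $u$ attain the maximum in the display. Then
$$\chi(y)=\big(p(y)-\omega\cdot u\big)+\sum_i\chi^{(i)}(u_i).$$
By Hoffman's bound, $u$ is within $C\chi(y)$ of an optimal solution of the linear program. As $\chi(y)\to0$, each $u_i$ with $\kappa_i>0$ tends to $0$. Therefore
$$\psi(y)\le\big((1+o(1))\chi(y)\big)^{1/(1+\gamma)}+C\chi(y),$$
which gives the second condition. ∎

*Proof of Proposition 2.* The case $y=0$ is immediate from (F1). By symmetry take $y>0$, and assume $\kappa_+>0$, since otherwise all costs vanish.

The cells are the two half-lines, and a positive step is safe at $(X,s)$, $s>0$, exactly when $X\ge\sigma\sqrt s$. So plans are the nondecreasing sequences from $0$ to $y$ with $X_k\ge\min(y,\sigma\sqrt{k/n})$.

Define a path $X^*$ on $[0,1]$ as follows. If $y\le\sigma$, let $X^*(s)=\min(y,\sigma\sqrt s)$. Otherwise follow $\sigma\sqrt s$ up to $s=e^2$, with $w=y/\sigma$, and then follow its tangent to $(1,y)$. Direct integration gives
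$$\int_0^1\varphi(\dot X^*)\,ds=\kappa_+\sigma^{1+\gamma}j(y/\sigma).$$
Sampling $X^*$ and applying Jensen's inequality shows that $J_n(y)$ is at most this value.

Conversely, the linear interpolants of nearly optimal plans have derivatives bounded in $L^{1+\gamma}$. A subsequence converges to a path $X\ge\min(y,\sigma\sqrt s)$, with the same endpoints and with $\int\varphi(\dot X)\le J(y)$. Convexity and integration by parts give
$$\int\varphi(\dot X)-\int\varphi(\dot X^*)\ge\int(X-X^*)\,d\big(-\varphi'(\dot X^*)\big)\ge0.$$
The measure here is nonnegative, and it is supported where $X^*$ touches the lower bound. The boundary term at $0$ vanishes, because $X(s)=O(s^{\gamma/(1+\gamma)})$ and $\varphi'(\dot X^*(s))=O(s^{-\gamma/2})$. The formula for $J_\infty$ follows from that for $J$. ∎

## E. Proofs of Theorems 3–5

Parts (i) and (ii) of Theorem 3 follow from Theorem 1 and Proposition 2. In (i), take $\alpha=|X|+\sqrt T$ and pass to subsequences.

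We record three properties of $\Phi$. For $w\ge1$, $\Phi'(w)=(1+\gamma)((2e)^{-\gamma}-w^\gamma)<0$. On $[0,1]$, $\Phi$ is maximal at $w^2=\frac12(1+\gamma)^{-1/\gamma}$, which gives the constant in (3). Finally, expanding in $e$ gives
$$\Phi(w)\sim\frac{\gamma(1+\gamma)}{4(1-\gamma)}\,w^{\gamma-1}\qquad(w\to\infty).\tag{8}$$
In particular, $\Phi>0$ on $(0,\infty)$.

### E.1. One-period compensation

Regret is the sum of the expected one-period compensations (Vera and Banerjee 2021). These vanish when $b=0$ or $b\ge t$.

Otherwise, the $b$-th largest future value is $Q(q+W)$, where $q+W\sim\mathrm{Beta}(b,t-b)$. Thus $\mathbb EW=\Delta_t$ and $\operatorname{Var}W=\frac bt(1-\frac bt)/(t+1)$. Integrating the loss over values between the two thresholds gives the expected compensation
$$\mathcal E_t(u)=\mathbb E\big[\chi(u)-\chi(W)-\chi'(W)(u-W)\big]+(\mu_1-\mu_0)\,|u|\,\mathbb P(uW<0).\tag{9}$$
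Here $\chi''(w)=1/F'(Q(q+w))$. This is comparable to $|w|^{\gamma-1}$, and asymptotic to $\gamma(1+\gamma)\kappa_\pm|w|^{\gamma-1}$ at $0$.

The event that $W$ and $\Delta_t$ have opposite signs is a binomial tail. By Bernstein's inequality, its probability is at most $\exp(-t\Delta_t^2/(2\sigma^2+|\Delta_t|))$. For StG and $\mathrm{CwG}_r$, the last term of (9) is therefore $O(\rho_tt^{-\gamma/2})=o(\rho_t^{1+\gamma})$.

Both policies have $|u_t-\Delta_t|\le C\rho_t$, and $\chi'$ is $\gamma$-Hölder. So for $t\ge2$,
$$\mathcal E_t(u_t)\le C\min\big\{\rho_t^{1+\gamma},\ |\Delta_t|^{1+\gamma}+t^{-(1+\gamma)/2}\big\}.\tag{10}$$
From any state, their regret over the last $t$ periods is thus $O(R_t)$.

We also use that $\Delta_{t-1}-\Delta_t$ has conditional mean $(\Delta_t-u_t)/(t-1)$, and a centered part bounded by $1/(t-1)$.

### E.2. Budgets with $X/a_T\to y$

By symmetry let $y\ge0$. Put $r=1$ for StG and RAMS. For $s=t/T\in[\epsilon,1]$, define
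$$X(s)=t\Delta_t/a_T,\qquad z=X(s)/s,\qquad \hat u=Tu_t/a_T.$$
The error terms below are uniform while $X(s)$ is bounded.

*The rate used by RAMS.* For $\Delta_t\ge0$, its threshold is
$$\mu_0+(\mu_1-\mu_0)\,\mathbb P(W<0)-\mathbb E\chi'(W).$$
Here $\mathbb E\chi'(W)=(a_T/T)^\gamma(\varphi'(z)+o(1))$. Also $\mathbb P(W<0)=T^{-\gamma X(s)^2/(2\sigma^2s)+o(1)}$, and this probability is at most $\frac12+o(1)$. Therefore $0\le\hat u\le z+o(1)$. At a fixed distance below the curve $\sigma\sqrt s$ we have $\hat u=0$, and at a fixed distance above it $\hat u=z+o(1)$.

*Limit paths.* For each of the three policies, the martingale part of $X(s)$ tends to zero uniformly, and $\hat u$ pulls the surplus towards zero. The paths are therefore tight, with Lipschitz limits.

A limit has $\dot X=0$ below the curve $r\sigma\sqrt s$, and $\dot X=U(X,s)$ above it. For CwG and RAMS, $U=X/s$. For StG,
$$U=\frac{X+\sqrt{\max(X^2-\sigma^2s,0)}}{2s}.$$
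Above the curve, $U$ exceeds the slope of the curve. So as $s$ decreases, a path that reaches the curve cannot leave it on either side. This determines the limit. For StG it is the path $X^*$ of Appendix D. RAMS and $\mathrm{CwG}_1$ have the same limit.

*Costs.* For StG and CwG, (9) gives
$$\frac T{R_T}\mathcal E_t(u_t)=\hat u\,\frac{\varphi(U)}U-\varphi(z)-\varphi'(z)(\hat u-z)+o(1),$$
because $\hat u$ is either $0$ or $U+o(1)$. The right side is affine in $\hat u$, with continuous coefficients, and $\hat u$ converges weakly to $\dot X$. In the limit, its last two terms equal $-\frac d{ds}\varphi_s(X(s))$. Using (10) and letting $\epsilon\to0$, we obtain
$$\frac{\mathrm{Regret}(B,T;\pi)}{R_T}\to\int_0^1\dot X\,\frac{\varphi(U)}U\,ds-\varphi(y).$$

For StG, $\dot X^*$ is either $0$ or $U$. The limit is therefore $J(y)-\varphi(y)$, and StG is optimal in regime (ii).

For $\mathrm{CwG}_r$, put $w=y/(r\sigma)$. The limit is $\kappa_+(r\sigma)^{1+\gamma}$ times
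$$\frac{w^{1-\gamma}}{1-\gamma}-w^{1+\gamma}\quad(w\le1),\qquad\frac\gamma{1-\gamma}w^{\gamma-1}\quad(w\ge1).$$
This function is maximal at $w^{2\gamma}=1/(1+\gamma)$, where it equals $2^{(1+\gamma)/2}\max\Phi$.

For RAMS with $u_t>0$, the threshold equation says that $(\mu_1-\mu_0)\mathbb P(W<0)=\mathbb E\chi'(W)-\chi'(u_t)$. Substituting in (9) gives
$$\frac T{R_T}\mathcal E_t(u_t)=\gamma\big(\varphi(z)-\varphi(\hat u)\big)+o(1)\ge\gamma\varphi(z)-\gamma\hat u\,\frac{\varphi(z)}z-o(1),$$
and this also holds when $u_t=0$. The right side is the affine expression for $\mathrm{CwG}_1$. So the lower limit for RAMS is at least the limit for $\mathrm{CwG}_1$.

### E.3. The worst budget

Suppose $|B-qT|/a_T\to\infty$, with no restriction on $B/T$. Under StG or CwG, $\Delta_t$ moves by $O_\epsilon(a_T/T)$ over $t\ge\epsilon T$, with probability tending to one, until $b=0$ or $b\ge t$. So $|\Delta_t|/\rho_t\to\infty$, and (9) gives $\mathcal E_t(u_t)=o(\rho_t^{1+\gamma})$. By (10), the regret is $o(R_T)$.

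Every sequence of budgets has a subsequence covered by this case or by E.2. This proves (3), its attainment by StG, and Theorem 5.

### E.4. StG in regime (i)

Let $\alpha=|B-qT|+\sqrt T$. Define $t_*$, $R$ and, along a subsequence, $\hat y$ as in B.2.

Since $u_t\Delta_t\ge0$, the surplus has second moment at most $\alpha^2$ at all times. By (10), the periods with $t\ge\tau t_*$ cost at most
$$C\sum_{t\ge\tau t_*}(\alpha/t)^{1+\gamma}\le C\tau^{-\gamma}R.$$

By Kolmogorov's inequality, StG uses $u_t=0$ in all these periods, except with probability $C/\tau$. On the exceptional event, the later periods cost at most $C\tau^{(1-\gamma)/2}R$, so that event contributes $O(\tau^{-(1+\gamma)/2}R)$. On its complement, E.2 and bounded convergence show that they contribute at most $(\mathbb EJ(\hat y,\tau)+o(1))R$. Letting $\tau\to\infty$ gives the optimal constant.

### E.5. Regime (iii)

Put $\Delta=B/T-q$, $K=\chi''(\Delta)$ and $v=(B/T)(1-B/T)$. Pass to a subsequence on which $\log(\Delta^{-2})/\log T\to\nu\in[0,1]$. We must show that StG and the optimal policy both have regret
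$$\frac{Kv}2\Big(1-\nu+\frac\nu{2\beta}+o(1)\Big)\log T.\tag{11}$$

Fix a small $\eta$ and then a large $M$. Below, $\approx$ means equality up to an error that is negligible relative to $K\log T$ when $T\to\infty$, then $M\to\infty$, then $\eta\to0$.

Let $t_1=M\Delta^{-2}\log T=o(T)$. Let $\mathcal G$ be the event that $|\Delta_t-\Delta|\le\eta|\Delta|$ for all $t\ge t_1$. Let $I$ be the interval of radius $2\eta|\Delta|$ around $\Delta$. On $I$, the ratio $\chi''/K$ is uniformly close to $1$. While $\Delta_t$ obeys the bound defining $\mathcal G$, Hoeffding's inequality gives $\mathbb P(W\notin I)\le T^{-2}$.

*The last $t_1$ periods.* If $\nu=0$, then $R_{t_1}=o(K\log T)$, and these periods are negligible by (10).

If $\nu>0$, then $v\to\sigma^2$. On $\mathcal G$, the state at $t_1$ is in regime (ii), with $w$ comparable to $\sqrt M$. By Theorem 3(ii), E.2 and (8), the remaining regret of either policy is $\approx Kv\nu(\log T)/(4\beta)$.

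*Upper bound for StG.* We have $|u_t-\Delta_t|\le\rho_t^2/|\Delta_t|$. Until $\mathcal G$ fails, the total drift of $\Delta_t$ is therefore at most $C|\Delta|/M$, and
$$\sum_{t>t_1}(u_t-\Delta_t)^2\le C(\log T)/M.$$
Azuma's maximal inequality gives $\mathbb P(\mathcal G^c)\le T^{-2}$. By (9), the periods with $t>t_1$ cost
$$\approx\frac K2\sum_{t>t_1}\frac vt\approx\frac{Kv}2(1-\nu)\log T.$$
This proves the upper bound in (11). In particular, the optimal regret is at most $CK\log T$, with $C$ independent of $M$.

*Lower bound.* Take an optimal policy, which by the Bellman equation can be chosen to be a threshold policy. Write $z_t=u_t-\Delta_t$.

Until $\mathcal G$ fails, $W$ lies on the opposite side of $\Delta_t$ from $u_t$ with probability at least $1/3$, by the central limit theorem. The bracket in (9) is then at least its value at $W=\Delta_t$. Hence
$$\mathcal E_t(u_t)\ge C^{-1}K\min(z_t^2,|\Delta z_t|).$$
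With $k=\sqrt M/(|\Delta|t_1)$, we have, for $t>t_1$,
$$\frac{|z_t|}{t-1}\le k\min(z_t^2,|\Delta z_t|)+\frac1{k(t-1)^2}.$$
Sum this inequality and use the bound $CK\log T$ on the regret. The expected absolute drift before $\mathcal G$ fails is then at most $C|\Delta|/\sqrt M$. Markov's and Azuma's inequalities give
$$\mathbb P(\mathcal G^c)\le\frac C{\eta\sqrt M}+T^{-2}.$$

When $W\in I$, projecting $u_t$ onto $I$ only lowers the bracket in (9). So until $\mathcal G$ fails,
$$\mathcal E_t(u_t)\ge\tfrac12\big(\inf_I\chi''\big)\big(\operatorname{Var}W-T^{-2}\big).$$
Summing over $t>t_1$ and adding the last $t_1$ periods gives the lower bound in (11). This proves Theorem 3(iii).

Every sequence of budgets in $[\epsilon T,(1-\epsilon)T]$ has a subsequence in one of the three regimes, and StG is asymptotically optimal in each. This proves Theorem 4. ∎
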